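\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\kk}{\kappa}
\newcommand{\ee}{\varepsilon}

\begin{document}

\title{A short proof of square summability for the CLE carpet and gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

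\begin{abstract}
Doherty and Miller used imaginary geometry and space-filling SLE to prove that the complementary components of the $\CLE_\kk$ carpet/gasket have square summable diameters when $\kk\in(8/3,8)\setminus\{4\}$. We give a short proof which needs neither tool. For $\kk>4$ it rests on one application of It\^o's formula to the radial Loewner flow, and for $\kk\le4$ on a count of crossings in the Brownian loop soup. The proof includes $\kk=4$, and shows that the sum of the $p$th powers of the diameters has finite mean for every $p$ greater than the dimension of the carpet/gasket.
\end{abstract}

\maketitle

\parindent 0pt
\setlength{\parskip}{0.2cm plus1mm minus1mm}

\section{Introduction}

The conformal loop ensemble $\CLE_\kk$, $\kk\in(8/3,8)$, is a conformally invariant random collection of non-crossing loops in a simply connected domain \cite{She09,SW12}. Its loops are simple and disjoint if $\kk\le4$, while for $\kk>4$ they touch themselves and one another. We work with the non-nested ensemble in the unit disk $\D$. The set $\Upsilon$ of points which no loop surrounds is called the \emph{carpet} if $\kk\le4$ and the \emph{gasket} if $\kk>4$. We call the components of $\D\setminus\Upsilon$ \emph{pockets}. A simple loop bounds one pocket, whereas a non-simple loop encloses many. Put
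\[
\alpha=\frac{(8-\kk)(3\kk-8)}{32\kk}\in(0,1).
\]
The dimension of $\Upsilon$ is $2-\alpha$ \cite{SSW09,NW11,MSW14}. We prove the following.

\begin{theorem}\label{thm:main}
Fix $\kk\in(8/3,8)$ and let $(s_k)$ be the pockets of a $\CLE_\kk$ in $\D$. For every $p>2-\alpha$,
\[
\E\Big[\sum_{k=1}^\infty\diam(s_k)^p\Big]<\infty.
\]
In particular, $\sum_k\diam(s_k)^2<\infty$ almost surely.
\end{theorem}

For $\kk\ne4$, the last assertion is the main theorem of Doherty and Miller \cite{DM25}, who also obtain the finite mean for $p=2$. They couple the CLE and a space-filling SLE with one Gaussian free field, and show that the curve fills each pocket in a single visit. They then transfer an area estimate for the curve \cite{GHM20} from the plane to the disk, up to the boundary. For $\kk\le4$, square summability was first proved by Rohde and Werness using the Brownian loop soup. A refinement of their argument appears in the work of Aru, Bordereau, Rohde and Werness \cite[Section~5]{ABRW26}. It bounds all moments of $\diam^2/\Area$ for the pocket containing a given point, uniformly in the domain. We do not recover these stronger bounds.

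The interest of the result comes from uniformization. Square summability is the hypothesis under which Ntalampekos \cite{Nta23} uniformizes a Sierpi\'nski packing by a packing of round disks. It is also one of the two conditions used in \cite{ABRW26} to map the CLE carpet homeomorphically onto a round carpet.

Since the areas of the pockets are summable, the difficulty is to exclude an abundance of long thin pockets. The new idea here concerns $\kk>4$, where no loop soup is available. In a long thin pocket, some points are far apart in the hyperbolic metric. We therefore follow a point $w$ under the radial Loewner flow $(g_t)$ which discovers the pocket of $0$, and consider
\[
R_t=\log\frac{|g_t(w)-O_t|}{|g_t(w)-W_t|},
\]
where $W$ is the driving function and $O$ the force point. When $\kk>4$, this process drifts away from zero whenever the hyperbolic distance from $0$ to $w$ grows, up to errors which are controlled by conformal radii. But the pocket closes at a time when $W=O$, so if it contains $w$ then $R$ must have come back to zero. Large hyperbolic distances are thus exponentially unlikely. This makes the pocket a H\"older domain, and its diameter exceeds the square root of its area by at most a logarithmic factor. For $\kk\le4$ we do not compare diameter with area at all. We check that few large pockets can meet a given small ball, and that most small balls miss the carpet.

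Several ingredients come from earlier work. Writing the sum over pockets as an area integral is due to Rohde and Werness (see \cite[Section~1.3.1]{ABRW26}), and we evaluate that integral using conformal radii and M\"obius invariance as in \cite[Section~5]{DM25}. The H\"older property for chordal SLE was proved by Rohde and Schramm \cite{RS05} with the backward flow, and Yuan \cite{Yua21} has derived regularity estimates from the forward flow. The link between H\"older continuity and hyperbolic growth is classical \cite{BP82}. The use of the BK inequality to count loop soup crossings is from \cite[Lemma~9.6]{SW12}. Large and small loops are treated separately in the same way by Bai and Wan \cite{BW21}, who prove much finer tail bounds.

\subsection*{Notation}
We write $B(z,\ee)$ for an open disk and $dz$ for area measure. The letter $C$ denotes a finite constant which may change from line to line. It may depend on $\kk$ and on fixed exponents, but never on $z$, $w$ or $\ee$. If $f$ maps $\D$ conformally onto $D$, the conformal radius is given by $\CR(f(\zeta),D)=(1-|\zeta|^2)|f'(\zeta)|$. By Koebe's theorem, $\CR(z,D)\le4\dist(z,\partial D)$.

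\subsection*{Outline}
Section~\ref{sec:prelim} states the results which we quote: the two standard constructions of CLE, the moments of the conformal radius of a pocket, and the BK inequality. Section~\ref{sec:holder} proves the H\"older estimate for $\kk>4$ and Section~\ref{sec:crossing} the crossing estimate for $\kk\le4$. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conformal loop ensembles}
A fixed $z\in\D$ a.s.\ belongs to a pocket $s_z$, which is simply connected. By conformal invariance,
\begin{equation}\label{eq:mobius}
s_z\text{ has the law of }\phi_z(s_0),\qquad\text{where }\phi_z(\zeta)=\frac{\zeta+z}{1+\bar z\zeta}.
\end{equation}
Throughout, $r=\CR(0,s_0)\le1$. Schramm, Sheffield and Wilson \cite[Theorem~1 and equation~(3)]{SSW09} computed the law of $r$ for all $\kk\in(8/3,8)$. We only need the consequence that
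\begin{equation}\label{eq:ssw}
\E[r^{-\lambda}]<\infty\qquad\text{for all }\lambda<\alpha.
\end{equation}

\subsection{Radial SLE}\label{sec:radial}
Let $\kk\in(4,8)$. We recall Sheffield's construction \cite{She09} of $s_0$ from radial $\SLE_\kk(\kk-6)$, with the conventions of \cite[Section~2]{MSW14}. Let $B$ be a standard Brownian motion, and let $\theta$ be the diffusion in $[0,2\pi]$, instantaneously reflected at the endpoints, which satisfies
\[
\theta_t=\sqrt\kk\,B_t+\frac{\kk-4}{2}\int_0^tc_u\,du,\qquad c_u=\cot(\theta_u/2).
\]
Near the endpoints, $\theta$ is a Girsanov transform of a multiple of a Bessel process of dimension $3-8/\kk>1$. This is why the integral converges absolutely and there is no local time term \cite[Chapter~XI]{RY99}. Define
\begin{equation}\label{eq:driving}
V_t=\sqrt\kk\,B_t+\frac{\kk-6}{2}\int_0^tc_u\,du,\qquad W_t=e^{iV_t},\qquad O_t=e^{i(V_t-\theta_t)}.
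\end{equation}
The radial Loewner equation is $\partial_tg_t(w)=v_t(g_t(w))$, $g_0(w)=w$, where
\begin{equation}\label{eq:field}
v_t(x)=x\,\frac{W_t+x}{W_t-x}=\frac{2W_t^2}{W_t-x}-x-2W_t.
\end{equation}
Let $D_t$ be the set of $w\in\D$ for which the solution exists and stays in $\D$ on $[0,t]$. Then $g_t$ maps $D_t$ conformally onto $\D$, with $g_t(0)=0$ and $g_t'(0)=e^t$. Since $V_t-\theta_t=-\int_0^tc_u\,du$, the process $O$ is absolutely continuous, and for almost every $t$,
\begin{equation}\label{eq:force}
\frac{2W_t}{W_t-O_t}=1-ic_t,\qquad \partial_tO_t=-ic_tO_t=v_t(O_t).
\end{equation}
The time $\tau=\inf\{t:\theta_t=2\pi\}$ is a.s.\ finite, and the pocket of the origin is $s_0=D_\tau$ (see also \cite[Section~3.1.2]{DM25}). Note that $W_0=O_0$ and $W_\tau=O_\tau$.

\subsection{The Brownian loop soup}\label{sec:soup}
The Brownian loop measure $\mu$ on $\C$ is invariant under translations and dilations. For each $u>0$, it gives finite mass to the loops in $\D$ of diameter at least $u$ \cite{LW04}. A loop soup is a Poisson process of loops whose intensity is a multiple of $\mu$. We write $\CL_D$ for the set of its loops which are contained in $D$. Two loops of $\CL_\D$ are in the same \emph{cluster} if they are joined by a finite sequence of loops of $\CL_\D$, each meeting the next.

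Let $\kk\in(8/3,4]$. Sheffield and Werner \cite{SW12} proved that, for a suitable intensity, the outer boundaries of the outermost clusters of $\CL_\D$ form a $\CLE_\kk$. In this coupling the pockets have pairwise disjoint closures contained in $\D$, and each cluster lies in the closure of one pocket. For each pocket $s$ there is a cluster in $\overline s$ whose closure contains $\partial s$.

We use the BK inequality for Poisson processes \cite{vdB96} in the following form.\footnote{To match the setting of \cite{vdB96}, keep only the finitely many loops of diameter at least $u$, regard them as marks attached to independent uniform points of $[0,1]$, and then let $u\downarrow0$.} Let $\mathcal A$ be a measurable family of finite sets of loops, and let $n$ be the largest number of pairwise disjoint subsets of $\CL_\D$ which belong to $\mathcal A$. Then
\begin{equation}\label{eq:bk}
\p[n\ge k]\le\p[n\ge1]^k\qquad\text{for all }k\ge1.
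\end{equation}

\section{A H\"older property of the pockets for $\kappa\in(4,8)$}\label{sec:holder}

In this section $\kk\in(4,8)$, and we set
\[
\beta=\frac{\kk-4}{16}\in(0,\tfrac14),\qquad\gamma=\frac{\beta^2}{2},\qquad h=\frac\gamma3.
\]
For a conformal map $f$ on $\D$, let $H(f)=\sup_{\zeta\in\D}(1-|\zeta|)^{1-h}|f'(\zeta)|$.

\begin{proposition}\label{prop:holder}
The conformal map $f=g_\tau^{-1}\colon\D\to s_0$ satisfies $\E[rH(f)^3]\le8$.
\end{proposition}

The proposition will follow by integrating a two-point estimate. In it, the quantity $-\log(1-|g_\tau(w)|^2)$ is the hyperbolic distance in $s_0$ from $0$ to $w$, up to a bounded error.

\begin{lemma}\label{lem:twopoint}
For every $w\in\D$,
\begin{equation}\label{eq:twopoint}
\E\left[\one_{\{w\in s_0\}}\,\frac{\CR(0,s_0)\,\CR(w,s_0)}{(1-|g_\tau(w)|^2)^{\gamma}}\right]\le1.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Setup.} All processes are considered for times $t$ such that $w\in D_t$. We often omit the subscript $t$, and we abbreviate $g_t(w)$ to $g$. Define
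\[
Z=X+iY=\frac{W+g}{W-g},\qquad A_t=\int_0^t(1+X_u^2)\,du,\qquad J_t=\int_0^tY_u^2\,du.
\]
Thus $X=(1-|g|^2)/|W-g|^2>0$, $Z-1=2g/(W-g)$ and $Z+1=2W/(W-g)$.

\textit{Step 1. Hyperbolic distance and conformal radii.} Let $L_t=\log\frac{1-|w|^2}{1-|g_t(w)|^2}$. Since $\partial_t|g|^2=2X|g|^2$, we have $\partial_tL=\frac12|Z-1|^2\le\frac12(1+X^2+Y^2)$. Hence $L\le\frac12(A+J)$. By \eqref{eq:field}, $\partial_t\log g_t'(w)=v_t'(g)=\frac12(Z+1)^2-1$. As $\CR(w,D_t)=(1-|g|^2)/|g_t'(w)|$, it follows that
\[
\partial_t\log\CR(w,D_t)=1-\tfrac12|Z-1|^2-\tfrac12\re(Z+1)^2=-X^2.
\]
Also $\CR(0,D_t)=e^{-t}$, so $\CR(0,D_t)\CR(w,D_t)=(1-|w|^2)e^{-A_t}$. On the event $\{w\in s_0\}$, the fraction in \eqref{eq:twopoint} is therefore equal to
\begin{equation}\label{eq:reduction}
(1-|w|^2)^{1-\gamma}\exp(\gamma L_\tau-A_\tau)\le\exp\Big(\frac{\beta^2}{4}J_\tau-\frac\beta2A_\tau\Big),
\end{equation}
where we used $\gamma=\beta^2/2$ and $1-\beta^2/4\ge\beta/2$.

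\textit{Step 2. The equation for $R$.} Let $R=\log|g-O|-\log|g-W|$. By \eqref{eq:field} and \eqref{eq:force}, for almost every $t$,
\[
\partial_t\log(g-O)=\frac{v(g)-v(O)}{g-O}=\frac{2W^2}{(W-g)(W-O)}-1=\frac{(Z+1)(1-ic)}{2}-1.
\]
The process $\zeta=g/W$ satisfies $d\zeta=\zeta(Z\,dt-i\,dV-\frac\kk2dt)$ and $\zeta/(1-\zeta)=(Z-1)/2$. So It\^o's formula gives
\[
d\log(1-\zeta)=\frac{1-Z}{2}(Z\,dt-i\,dV)+\frac\kk8(Z^2-1)\,dt.
\]
The real parts of these two equations are
\begin{align*}
d\log|g-O|&=\tfrac12(X+cY-1)\,dt,\\
d\log|g-W|&=\tfrac12(X-X^2+Y^2)\,dt-\tfrac12Y\,dV+\tfrac\kk8(X^2-Y^2-1)\,dt.
\end{align*}
Subtracting, and substituting for $dV$ from \eqref{eq:driving}, we obtain
\begin{equation}\label{eq:R}
dR=\frac{\sqrt\kk}{2}\,Y\,dB+\frac{\kk-4}{8}\big(Y^2+2cY+1-X^2\big)\,dt.
\end{equation}

\textit{Step 3. The drift points away from zero.} We have
\[
\frac{g-O}{W-g}=\frac{W-O}{W-g}-1=\frac{Z+ic}{1-ic}.
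\]
Thus $e^{2R}=a/b$, where $a=X^2+(Y+c)^2$ and $b=1+c^2$. Writing $T=\tanh R=(a-b)/(a+b)$, the bracket in \eqref{eq:R} becomes
\[
(a-b)+2(1-X^2)=(a+b)T+2(1-X^2).
\]
By It\^o's formula, $d\log\cosh R=dM+\Delta\,dt$, where $M_t=\frac{\sqrt\kk}{2}\int_0^tT_uY_u\,dB_u$ and
\[
\Delta=\frac{\kk-4}{8}\big((a+b)T^2+2(1-X^2)T\big)+\frac\kk8Y^2(1-T^2).
\]
Now $a+b\ge(Y+c)^2+c^2\ge Y^2/2$. Since $|T|\le1$, $0<\kk-4<4$ and $\kk/8\ge\beta$, we get
\begin{equation}\label{eq:drift}
\Delta\ge\beta Y^2T^2-(1+X^2)+\beta Y^2(1-T^2)=\beta Y^2-(1+X^2).
\end{equation}
Moreover $\langle M\rangle\le\frac\kk4J\le2J$.

\textit{Step 4. Conclusion.} Suppose that $w\in s_0=D_\tau$. Then $R_0=R_\tau=0$, because $W=O$ at both times. Integrating \eqref{eq:drift} over $[0,\tau]$ gives $-M_\tau\ge\beta J_\tau-A_\tau$. Hence the positive local martingale $\mathcal E=\exp(-\frac\beta2M-\frac{\beta^2}{8}\langle M\rangle)$ satisfies
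\[
\mathcal E_\tau\ge\exp\Big(\frac{\beta^2}{4}J_\tau-\frac\beta2A_\tau\Big)\qquad\text{on }\{w\in s_0\}.
\]
Let $\sigma_n=\inf\{t:|g_t(w)|\ge1-1/n\}$. Then $\E[\mathcal E_{\tau\wedge\sigma_n}]\le1$, and on $\{w\in s_0\}$ we have $\tau<\sigma_n$ for all large $n$. By Fatou's lemma, $\E[\one_{\{w\in s_0\}}\mathcal E_\tau]\le1$. Together with \eqref{eq:reduction}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:holder}]
Integrate \eqref{eq:twopoint} over $w\in\D$ and substitute $w=f(\xi)$. This gives
\[
\E[rI]\le\pi,\qquad\text{where }I=\int_\D(1-|\xi|^2)^{1-\gamma}|f'(\xi)|^3\,d\xi.
\]
Fix $\zeta\in\D$ and put $u=1-|\zeta|$. On $B(\zeta,u/2)$ we have $1-|\xi|^2\ge u/2$. Since $|f'|^3$ is subharmonic, $I\ge\frac\pi8u^{3-\gamma}|f'(\zeta)|^3$. Taking the supremum over $\zeta$ shows that $H(f)^3\le8I/\pi$.
\end{proof}

\section{A crossing property of the pockets for $\kappa\in(8/3,4]$}\label{sec:crossing}

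In this section $\kk\in(8/3,4]$. As $s_0$ is a.s.\ a neighbourhood of $0$ with closure in $\D$, we can fix $\delta\in(0,1/2)$ such that
\begin{equation}\label{eq:delta}
\p\big[B(0,\delta)\subset s_0\subset B(0,1-\delta)\big]\ge\tfrac12.
\end{equation}
For $z\in\D$ and $\ee\in(0,1]$, let $N(z,\ee)$ be the number of pockets of diameter greater than $2\ee$ whose boundary meets $B(z,\delta\ee)$.

\begin{proposition}\label{prop:crossing}
For each $q\ge1$ we have $\E[N(z,\ee)^q]^{1/q}\le C\log(2/\ee)$ for all $z\in\D$ and $\ee\in(0,1]$.
\end{proposition}

\begin{proof}
We use the coupling of Section~\ref{sec:soup}. Write $U$ for the closure of $B(z,(1-\delta)\ee)$. A \emph{crossing} is a finite subset of $\CL_{B(z,\ee)}$ whose union is connected, meets $B(z,\delta\ee)$ and is not contained in $U$. Let $N_1$ be the largest number of crossings no two of which share a loop. Let $N_2$ be the number of loops of $\CL_\D$ which meet $U$ and have diameter at least $\delta\ee$.

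\textit{Step 1. $N(z,\ee)\le N_1+N_2$.} The cluster of a pocket counted by $N(z,\ee)$ meets $B(z,\delta\ee)$ and is not contained in $U$. It therefore contains loops $\ell_1,\dots,\ell_m$, each meeting the next, such that $\ell_1$ meets $B(z,\delta\ee)$ and $\ell_m$ is the first of them not contained in $U$. In particular $\ell_m$ meets $U$. If $\diam(\ell_m)\ge\delta\ee$, then $\ell_m$ is counted by $N_2$. Otherwise $\ell_m\subset B(z,\ee)$ and $\{\ell_1,\dots,\ell_m\}$ is a crossing. Different pockets use different clusters, which proves the inequality.

\textit{Step 2. Moments of $N_1$ and $N_2$.} The law of $N_1$ does not depend on $(z,\ee)$, so take $z=0$ and $\ee=1$. On the event in \eqref{eq:delta}, any cluster which meets $B(0,\delta)$ lies in $\overline{s_0}\subset U$, so there is no crossing. By \eqref{eq:bk}, $\p[N_1\ge k]\le2^{-k}$.

The variable $N_2$ is Poisson. To bound its mean, split the loops by diameter into the ranges $[u,2u)$, where $u=2^j\delta\ee\le2$ and $j\ge0$. There are at most $C\log(2/\ee)$ ranges. A loop in the range $[u,2u)$ which meets $U$ is contained in $B(z,(2+1/\delta)u)$. By scale invariance of $\mu$, each range contributes at most $C$ to the mean. Hence $\E[N_2^q]^{1/q}\le C(1+\E[N_2])\le C\log(2/\ee)$.
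\end{proof}

\section{Proof of main theorem}\label{sec:proof}

We need one deterministic fact, which turns the H\"older estimate into a bound on the diameter. Here $h$ and $H$ are as in Section~\ref{sec:holder}.

\begin{lemma}\label{lem:diam}
If $f$ maps $\D$ conformally onto a bounded domain $s$, then $|f'(0)|\le\Area(s)^{1/2}$ and
\[
\diam(s)\le\frac2h\,\Area(s)^{1/2}\Big(1+\log\frac{H(f)}{|f'(0)|}\Big).
\]
\end{lemma}

\begin{proof}
Write $a=\Area(s)^{1/2}$ and $H=H(f)$, which we may assume is finite. The mean value inequality for $|f'|^2$ on $B(\zeta,1-|\zeta|)$ gives $(1-|\zeta|)|f'(\zeta)|\le a$. In particular $|f'(0)|\le\min(a,H)$. Integrating $|f'|$ along a radius, we find for all $\zeta\in\D$ that
\[
|f(\zeta)-f(0)|\le\int_0^1\min(a,Hu^h)\,\frac{du}{u}=\frac1h\int_0^H\min(a,x)\,\frac{dx}{x}\le\frac ah\Big(1+\log\frac{H}{\min(a,H)}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
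All diameters are at most $2$, so we may assume that $2-\alpha<p\le2$.

\textit{The case $\kk\in(4,8)$.} Let $f=g_\tau^{-1}$, so that $|f'(0)|=r$, and set $\Lambda=\log(H(f)/r)\ge0$. Since
\[
3\Lambda=\log\big(rH(f)^3\big)+4\log(1/r),
\]
Proposition~\ref{prop:holder} and \eqref{eq:ssw} show that $\Lambda$ has moments of all orders. As $2-p<\alpha$, H\"older's inequality and \eqref{eq:ssw} then give
\begin{equation}\label{eq:moment}
\E\big[r^{p-2}(1+\Lambda)^p\big]<\infty.
\end{equation}
For $z\in\D$, let $f_z=\phi_z\circ f$. We have $|\phi_z'|\le(1+|z|)/(1-|z|)$ on $\D$ and $|\phi_z'(0)|=1-|z|^2$, so
\[
|f_z'(0)|\ge(1-|z|)r,\qquad\log\frac{H(f_z)}{|f_z'(0)|}\le\Lambda+2\log\frac1{1-|z|}.
\]
By Lemma~\ref{lem:diam} and $p\le2$, the domain $s=f_z(\D)$ satisfies
\[
\frac{\diam(s)^p}{\Area(s)}\le C\big((1-|z|)r\big)^{p-2}(1+\Lambda)^p\Big(1+\log\frac1{1-|z|}\Big)^p.
\]
This domain has the law of $s_z$ by \eqref{eq:mobius}. Using \eqref{eq:moment}, we conclude that
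\[
\E\Big[\sum_k\diam(s_k)^p\Big]=\int_\D\E\Big[\frac{\diam(s_z)^p}{\Area(s_z)}\Big]dz\le C\int_\D(1-|z|)^{p-2}\Big(1+\log\frac1{1-|z|}\Big)^pdz,
\]
which is finite because $p>1$.

\textit{The case $\kk\in(8/3,4]$.} Choose $2-p<\lambda<\lambda'<\alpha$, and define $q>1$ by $1-1/q=\lambda/\lambda'$. If $N(z,\ee)\ge1$ then $\Upsilon$ meets $B(z,\ee)$, so $\CR(z,s_z)\le4\ee$. By \eqref{eq:mobius}, $\CR(z,s_z)$ has the law of $(1-|z|^2)r$. Hence \eqref{eq:ssw} gives $\p[N(z,\ee)\ge1]\le C(\ee/(1-|z|))^{\lambda'}$. By H\"older's inequality and Proposition~\ref{prop:crossing},
\[
\E[N(z,\ee)]\le\E[N(z,\ee)^q]^{1/q}\,\p[N(z,\ee)\ge1]^{1-1/q}\le C\Big(\frac{\ee}{1-|z|}\Big)^{\lambda}\log\frac2\ee.
\]
A pocket of diameter greater than $2\ee$ is counted by $N(z,\ee)$ for every $z\in\D$ within distance $\delta\ee$ of its boundary. These $z$ form a set of area at least $\pi(\delta\ee)^2/4$. Since $\lambda<1$, it follows that
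\[
\E\big[\#\{k:\diam(s_k)>2\ee\}\big]\le C\ee^{-2}\int_\D\E[N(z,\ee)]\,dz\le C\ee^{\lambda-2}\log\frac2\ee.
\]
Taking $\ee=2^{-j}$ and grouping the pockets whose diameters lie in $(2^{1-j},2^{2-j}]$, we obtain
\[
\E\Big[\sum_k\diam(s_k)^p\Big]\le C\sum_{j\ge1}j\,2^{-j(p+\lambda-2)}<\infty.\qedhere
\]
\end{proof}

\end{document}
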